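# The sharp range of Calderón–Zygmund estimates for double phase equations with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** For equations modeled on $-\operatorname{div}(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=\mu$ with $a\in C^{0,\alpha}$, we determine, up to one corner case, all $1<p<q$ and $\gamma>1$ for which the local $L^\gamma$ Calderón–Zygmund estimate holds. The admissible gap $q-p$ grows with $\gamma$. In particular, the theorem of Song and Youn holds for every $p>1$ and in the borderline case they left open, and it fails beyond that borderline.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. Let $1<p<q$, $0<\alpha\le1$, and $0\le a\in C^{0,\alpha}(\Omega)$, with seminorm $[a]$. Put
$$h(x,s)=s^{p-1}+a(x)s^{q-1},\quad H(x,s)=s\,h(x,s),\quad h_u=h(\cdot,|Du|),\quad H_u=H(\cdot,|Du|).$$
As in [SY, SYZ], the field $A(x,z)$ is continuous, is $C^1$ in $z\neq0$, and satisfies
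$$|A|+|z||\partial_zA|\le Lh(x,|z|),\quad \partial_zA\,\xi\cdot\xi\ge\nu\frac{h(x,|z|)}{|z|}|\xi|^2,\quad |A(x,z)-A(y,z)|\le L|a(x)-a(y)||z|^{q-1}.\tag{1.1}$$
For a finite signed measure $\mu$ on $\Omega$ we consider
$$-\operatorname{div}A(x,Du)=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
We write $\mathbf M_1\mu(x)=\sup_{r>0}r^{1-n}|\mu|(B_r(x))$. The mean of $f$ on $B$ is $(f)_B$, the truncation at $\pm k$ is $T_k$, and $s'=s/(s-1)$.

The space $W^{1,H}_0$ is the completion of $C_c^\infty$ in the norm $\|D\varphi\|_p+\|a^{1/q}D\varphi\|_q$. Weak solutions with bounded data are bounded, so they agree with those in [SY].

**Definition.** Let $u:\Omega\to\mathbb R$ satisfy $T_ku\in W_0^{1,p}$ for all $k$, and set $Du=DT_ku$ on $\{|u|<k\}$. We call $u$ a *limit solution* if there are $\mu_j\in L^\infty(\Omega)$, with weak solutions $u_j\in W_0^{1,H}$, such that:

- $\mu_j\rightharpoonup\mu$ weakly\*, and $\limsup_j|\mu_j|(B)\le|\mu|(\overline B)$ for all balls $B\subset\mathbb R^n$;
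- $u_j\to u$ and $Du_j\to Du$ a.e.

Every SOLA in the sense of [SY] is a limit solution. Limit solutions exist for all $p,q,\mu$ by the argument of [BBG]: mollify $\mu$, obtain compactness of $u_j$ from (2.2) below, and test with $T_\delta(u_i-u_j)$ to see that $Du_j$ is Cauchy in measure.

### Known results

Song and Youn [SY] proved
$$\mathbf M_1\mu\in L^\gamma_{\rm loc}\ \Longrightarrow\ h_u\in L^\gamma_{\rm loc}\tag{1.2}$$
for all $\gamma\in(1,\infty)$, with an estimate, when $2\le p\le n$ and
$$\frac{q-1}{p-1}<1+\frac{\alpha}{n-1}.\tag{1.3}$$
They left open the case of equality and the range $p\le2-1/n$. Song, Youn and Zatorska-Goldstein [SYZ] treated $2-1/n<p<2$ under (1.3).

Baroni [B2] proved pointwise Riesz potential bounds for $h_u$, which imply (1.2). He assumes (1.3) if $2-1/n<p\le n$, and $q/p\le1+\alpha/n$ if $p>n$.

For finite energy solutions, Calderón–Zygmund estimates hold when $q/p\le1+\alpha/n$ [CM, DM]. The bound $q\le p+\alpha$ appears for solutions assumed to be bounded [BCM]. Smooth functions may fail to be dense when $q-p>\alpha\max\{1,\frac{p-1}{n-1}\}$ [BDS]. Hästö and Ok [HO] recently showed that this density threshold is exact for $p>n$.

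### New results

Consider the conditions
$$q-p\le\alpha\max\Big\{\frac{p-1}{n-1},\ \min\Big\{\frac{\gamma(p-1)}n,\,1\Big\}\Big\},\tag{G}$$
$$(n-1-p)(q-1)<(n-1+\alpha)(p-1).\tag{W}$$
For $p\le n$, condition (G) reads as follows.

| Range of $\gamma$ | Condition (G) |
|---|---|
| $\gamma\le n'$ | $\frac{q-1}{p-1}\le1+\frac\alpha{n-1}$ |
| $n'\le\gamma\le\frac n{p-1}$ | $\frac{q-1}{p-1}\le1+\frac{\alpha\gamma}n$, which is $\frac qp\le1+\frac\alpha n$ at $\gamma=p'$ |
| $\gamma\ge\frac n{p-1}$ | $q\le p+\alpha$ |

For $p>n$, (G) is the first line for every $\gamma$. Condition (W) follows from the first line, and it is void if $p\ge n-1$. We exclude one corner:
$$p<n,\qquad\gamma=\frac n{p-1},\qquad q=p+\alpha.\tag{E}$$

**Theorem 1.** *Let $1<p<q$ and $1<\gamma<\infty$ satisfy (G) and (W), and not (E). Let $U\Subset V\Subset\Omega$ be open, let $u$ be a limit solution, and suppose*
$$[a]+|\mu|(\Omega)+\|\mathbf M_1\mu\|_{L^\gamma(V)}\le\Lambda .$$
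*Then $h_u\in L^\gamma_{\rm loc}(V)$, the function $u$ is a distributional solution in $V$, and*
$$\big(h_u^\gamma\big)_{B_R}^{1/\gamma}\le c\,(h_u)_{B_{2R}}+C\,\big((\mathbf M_1\mu)^\gamma\big)_{B_{2R}}^{1/\gamma}\qquad\text{if } B_{2R}\subset U,\ R\le R_0.\tag{1.4}$$
*Here $c=c(n,p,q,\alpha,\nu,L)$, while $C$ and $R_0$ depend also on $\gamma$, $\Lambda$ and $\operatorname{dist}(U,\partial V)$.*

*If $\frac{q-1}{p-1}\le1+\frac\alpha{n-1}$, the constants do not depend on $\|\mathbf M_1\mu\|_{L^\gamma(V)}$. Under (1.3) one may also take $U=V=\Omega$.*

**Theorem 2.** *Let $A(x,z)=|z|^{p-2}z+a(x)|z|^{q-2}z$.*

1. *If (G) or (W) fails, then (1.4) does not hold with constants as in Theorem 1.*
2. *If (G) fails and $\gamma\ge n'$, then (1.2) fails for some $\Omega,a,\mu,u$.*
3. *If the inequality (W) is strictly reversed, there is an example with $\mathbf M_1\mu\in L^\infty_{\rm loc}$ and $h_u\notin L^\gamma_{\rm loc}$ for every $\gamma>1$.*

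*All examples are limit solutions and distributional solutions with $h_u\in L^1(\Omega)$. They are SOLA if $p>2-1/n$.*

Using part 2 with $\gamma=n'$, we obtain the following.

**Corollary 3.** *Let $1<p<q$. Implication (1.2) holds for all data and all $\gamma\in(1,\infty)$ if and only if $\frac{q-1}{p-1}\le1+\frac\alpha{n-1}$.*

We do not settle (E). When $\gamma<n'$, or when equality holds in (W), our sharpness claim concerns (1.4) rather than (1.2).

**Method.** We never compare $u$ with a solution of the homogeneous double phase equation. Instead we control the flux through the level sets of $u$. We borrow the iteration on levels from Kilpeläinen–Malý [KM] and the selection of good spheres from Bella–Schäffner [BS]. We also use harmonic approximation by Lipschitz truncation [DSV, BCM] and the exit time argument of [AM].

## 2. Preliminaries

Constants $c$ depend only on $n,p,q,\alpha,\nu,L$. We have $A(x,z)\cdot z\ge H(x,|z|)/c$ and
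$$h(x,s)\le\frac{H(x,s)}\tau+h(x,\tau)\qquad(s\ge0,\ \tau>0).\tag{2.1}$$
Test the equation for $u_j$ with $\int_0^{u_j}\mathbf 1_{(s,t)}$. This gives, first for $(u_j,\mu_j)$ and then by Fatou's lemma for $(u,\mu)$,
$$\int_{\{s<u<t\}}H_u\le c\,(t-s)\,|\mu|(\Omega)\qquad(s<t).\tag{2.2}$$

**Rescaling.** For $r,t,\lambda>0$ put
$$\tilde u(y)=\frac{u(x_0+ry)-l}{rt},\qquad\tilde A(y,z)=\frac{A(x_0+ry,tz)}\lambda,\qquad\tilde\mu(F)=\frac{\mu(x_0+rF)}{\lambda r^{n-1}}.\tag{2.3}$$
Then (1.1) holds with $\tilde h=\sigma s^{p-1}+\tilde a s^{q-1}$, where $\sigma=t^{p-1}/\lambda$ and $\tilde a=t^{q-1}a/\lambda$.

In Sections 3–5 we therefore allow
$$h(x,s)=\sigma s^{p-1}+a(x)s^{q-1},\qquad0<\sigma\le1,\qquad\sigma+a\ge1\ \text{ on the ball considered}.\tag{2.4}$$
Then $H(x,s)\ge s^p$ for $s\ge1$.

The *standard rescaling* is (2.3) with $\lambda=t^{p-1}$. It keeps $\sigma$ and gives $[\tilde a]=[a]r^\alpha t^{q-p}$. It preserves (2.4) if $\sigma=1$ or $t\ge1$. All statements about $u$ also apply to $-u$.

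We quote two results.

**(L)** [L2, B1; see also SYZ, §3.2]. If $A_0(z)$ satisfies (1.1) with constant $\sigma$ and $a$, and $v$ is a weak solution of $\operatorname{div}A_0(Dv)=0$ in $B_1$, then $\sup_{B_{1/2}}|Dv|\le c\,(|Dv|)_{B_1}$.

**(T)** (Lipschitz truncation; see [DSV].) Let $\varphi\in W_0^{1,p}(B_1)$ and $N>0$. Let $Z_N$ be the set where the Hardy–Littlewood maximal function of $|D\varphi|$ exceeds $N$. There is a Lipschitz function $\varphi_N$, vanishing outside $B_1$, with $|D\varphi_N|\le cN$ and $D\varphi_N=D\varphi$ a.e. outside $Z_N$.

## 3. The flux through spheres

The first two lemmas do not use the equation. We only consider spheres on which the truncations of $u$ are in $W^{1,p}$, with tangential gradient bounded by $|Du|$. For each center, almost every sphere has this property.

Let $X$ be $\mathbb R^n$ or a sphere of radius in $[\frac12,1]$, with its natural measure. A *disc* is a set $X\cap B_r(y)$ with $y\in X$.

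**Lemma 4.** *Let $Y\subset Y'\subset X$, $k\ge1$ and $0<r\le1$. Suppose that every disc $D$ of radius $r$ centered in $Y$ lies in $Y'$ and satisfies $|D\cap\{u>k\}|\le|D|/2$. If $\int_{Y'\cap\{0<u<4k\}}H_u\le Ek$, then for all $\tau\ge1$*
$$\int_{Y\cap\{2k\le u<4k\}}h_u\le\frac E\tau+cE\tau^{q-1}\Theta,\qquad\Theta:=r^p\big(1+[a]r^\alpha k^{q-p}\big).$$

*Proof.* Let $H_D(s)=\inf_DH(\cdot,s)$. Apply Poincaré's inequality, with exponents $p$ and $q$, to $\min\{(u-k)_+,k\}$. This gives
$$|D\cap\{u\ge2k\}|\,H_D(k/r)\le c\int_{D\cap\{k<u<2k\}}H_u .$$
Since $H_D(k)\ge k^p$, for $x\in D$ we have
$$H(x,k)\le(1+2[a]r^\alpha k^{q-p})H_D(k)\le2\Theta H_D(k/r).$$
Summing over a cover of $Y$ with bounded overlap, we get $\int_{Y\cap\{u\ge2k\}}h(x,k)\le cE\Theta$. Now use (2.1) with $\tau k$ in place of $\tau$. ∎

**Lemma 5.** *Assume (W). There is $\varepsilon=\varepsilon(n,p,q,\alpha)>0$ with the following property. Let $S$ be a sphere of radius in $[\frac12,1]$, let $[a]\le K$, and suppose*
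$$|S\cap\{u\le0\}|\ge|S|/4,\qquad\int_{S\cap\{0<u<k\}}H_u\le Kk^{1+\varepsilon}\quad\text{for all }k\ge1 .$$
*Then $\int_{S\cap\{u\ge k\}}h_u\le Ck^{-\varepsilon}$ for $k\ge C$, where $C=C(n,p,q,\alpha,K)$.*

*Proof.* Condition (W) says that $(n-1-p)(q-p)<(p+\alpha)(p-1)$. So we can choose $s$ with
$$\max\{0,n-1-p\}<s\le n-1,\qquad s(q-p)<(p+\alpha)(p-1).$$
The Sobolev–Poincaré inequality on $S$ with exponent $p(n-1)/s$, applied to $T_k(u_+)$, gives
$$k^p|S\cap\{u>k\}|^{s/(n-1)}\le Ck^{1+\varepsilon}.$$
Hence, for large $k$, Lemma 4 applies with $Y=Y'=S$, $E=Ck^\varepsilon$ and $r=Ck^{-(p-1-\varepsilon)/s}$. By the choice of $s$, we have $\Theta\le Ck^{-2q\varepsilon}$ if $\varepsilon$ is small. Take $\tau=k^{2\varepsilon}$ and sum over dyadic multiples of $k$. ∎

From now until Section 8 we assume (W), and $u$ is a limit solution or a rescaling of one. Put $S_\rho=\partial B_\rho$, with outer normal $\mathbf n$, and
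$$\Phi(B,l)=\sup_{l\le s<t}\frac1{t-s}\int_{B\cap\{s<u<t\}}H_u .$$

**Lemma 6.** *For each center and almost every $\rho$ with $B_\rho\Subset\Omega$, we have $\int_{S_\rho}A(x,Du)\cdot\mathbf n=-\mu(B_\rho)$ and*
$$\Phi(B_\rho,l)\le c|\mu|(B_\rho)+c\int_{S_\rho\cap\{u>l\}}h_u\qquad\text{for all }l.\tag{3.1}$$
*Moreover, $u$ is a distributional solution in every open set where $h_u\in L^1_{\rm loc}$.*

*Proof.* The claims are invariant under (2.3), so we consider the original solution. Let $\psi\equiv1$, or $\psi=\min\{(\cdot-s)_+,t-s\}$ with rational $s<t$. Test with $\psi(u_j)$ times radial cutoffs. For a.e. $\rho$ this gives
$$\int_{B_\rho}\psi'(u_j)A(x,Du_j)\cdot Du_j=\int_{B_\rho}\psi(u_j)\mu_j+\int_{S_\rho}\psi(u_j)A(x,Du_j)\cdot\mathbf n .\tag{3.2}$$
By (2.2), the functions
$$E_j(\rho)=\sum_{i\ge0}2^{-i(1+\varepsilon)}\int_{S_\rho\cap\{|u_j|<2^i\}}H_{u_j}$$
are bounded in $L^1(d\rho)$. We may assume that $|\mu_j|$ converges weakly\*. Then a.e. $\rho$ has the following properties:

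- $\liminf_jE_j(\rho)<\infty$;
- $(u_j,Du_j)\to(u,Du)$ a.e. on $S_\rho$;
- $|\mu|(S_\rho)=0$ and $\mu_j(B_\rho)\to\mu(B_\rho)$.

Fix such a $\rho$ and a subsequence along which $E_j(\rho)$ is bounded. For a suitable $l_0$ and large $j$, we have $|u_j|\le l_0$ on half of $S_\rho$. After a dilation, Lemma 5 applies to $\pm u_j-l_0$. Together with (2.1) it gives, for $F\subset S_\rho$ and large $k$,
$$\int_Fh_{u_j}\le Ck^{-\varepsilon}+\frac{Ck^{1+\varepsilon}}\tau+\int_Fh(x,\tau),$$
with $C$ independent of $j$. By Vitali's theorem, $A(x,Du_j)\to A(x,Du)$ in $L^1(S_\rho)$. Pass to the limit in (3.2), using Fatou's lemma on the left. This proves the first two claims.

The first claim shows that the equation holds for radial test functions, with any center, wherever $h_u\in L^1_{\rm loc}$. Using radial mollifiers gives the last claim. ∎

We also need a Caccioppoli inequality. If $B_2\subset\Omega$ and $k=t-s>0$, then
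$$\int_{B_1\cap\{s<u<t\}}H_u\le c\int_{B_2}H(x,k)+ck\Big(|\mu|(B_2)+\int_{B_2\cap\{u\ge t\}}h_u\Big).\tag{3.3}$$
To prove it, let $\zeta(\rho)=\min\{1,(2-\rho)_+\}$ and integrate (3.1) against $-(\zeta^q)'$. This gives
$$\int_{\{s<u<t\}}\zeta^qH_u\le ck|\mu|(B_2)+ck\int_{\{u>s\}}\zeta^{q-1}h_u .$$
By (2.1), $ck\zeta^{q-1}h_u\le\frac12\zeta^qH_u+c'H(x,k)$. Use this on $\{s<u<t\}$ and absorb, which (2.2) permits.

## 4. Iteration on levels

We write **$u\prec(l,t)$ on $B_r$** if
$$|B_r\cap\{u>l\}|\le|B_r|/2\qquad\text{and}\qquad\Phi(B_r,l)\le t^{p-1}r^{n-1}.$$
This property persists when $l$ or $t$ increases. The standard rescaling turns it into $\tilde u\prec(0,1)$ on $B_1$. If $u\prec(0,1)$ on $B=B_1$ or $B=B_2$, Poincaré's inequality for $T_k(u_+)$ gives
$$|B\cap\{u>k\}|\le ck^{1-p}\qquad(k\ge1).\tag{4.1}$$
Put $d(y,\rho)=\big(\rho^{1-n}|\mu|(B_\rho(y))\big)^{1/(p-1)}$ and consider the condition
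$$[a]\rho^\alpha d(y,\rho)^{q-p}\le K.\tag{4.2}$$
It is invariant under standard rescalings.

**Proposition 7.** *Let $\sigma=1$ or $t\ge1$. Suppose that $u\prec(l,t)$ on $B_{2r}(x_0)\subset\Omega$ and $[a]r^\alpha t^{q-p}\le K$. Put $r_j=2^{-j}r$. Below, $C$ depends only on $n,p,q,\alpha,\nu,L,K$.*

*(a) If $y\in B_r(x_0)$ satisfies (4.2) for all $\rho\le r$, then $u\prec(l_j,t_j)$ on $B_{r_j}(y)$ for all $j\ge0$, where*
$$l_j=l+Crt+C\sum_{i<j}r_i\,d(y,r_i),\qquad t_j=c\max\Big\{t,\ \max_{i<j}d(y,r_i)\Big\}.$$

*(b) If every $y\in B_r(x_0)$ satisfies (4.2) for all $\rho\le r$, then, with $\varepsilon_1=p(p-1)/(nq)$,*
$$\int_{B_r(x_0)\cap\{u\ge l+krt\}}h_u\le Ck^{-\varepsilon_1}t^{p-1}r^n\qquad(k\ge C).$$

*Proof.* **One step.** We claim that if $u\prec(0,1)$ on $B_1$ and $[a]\le K'$, then for some $N=N(K')$
$$u\prec\big(N,\max\{1,c_1d(0,1)\}\big)\ \text{ on }B_{1/2},\tag{4.3}$$
where $c_1$ does not depend on $K'$.

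The spheres $S_\rho\subset B_1$ with $|S_\rho\cap\{u>0\}|>\frac34|S_\rho|$ fill a volume of at most $\frac23|B_1|$. So the other radii in $(\frac12,1)$ form a set of measure at least $1/(12n)$. Also,
$$\int_{1/2}^1\sum_{i\ge0}2^{-i(1+\varepsilon)}\int_{S_\rho\cap\{0<u<2^i\}}H_u\,d\rho\le c .$$
Hence some $\rho\in(\frac12,1)$ satisfies both (3.1) and the hypotheses of Lemma 5. For large $N$ we obtain
$$\Phi(B_{1/2},N)\le c|\mu|(B_1)+C(K')N^{-\varepsilon}.$$
Together with (4.1), this proves (4.3).

**(a)** Rescale so that $r=t=1$ and $l=0$. By (4.1), $u\prec(c,c)$ on $B_1(y)$, and we may take $c\ge\max\{1,c_1\}$. Apply (4.3) successively, each time after the standard rescaling with parameters $r_j,t_j$. This is allowed with a fixed $N$, because $t_j\ge1$ and $[a]r_j^\alpha t_j^{q-p}\le c^{q-p}K$. Step $j$ raises the level by $Nr_jt_j$, and
$$\sum_{i<j}r_it_i\le c+c\sum_{i<j}r_i\,d(y,r_i).$$

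**(b)** Keep the same normalization. We have $l_j\le C+C\max_{i<j}d(y,r_i)$, so $[a]r_j^\alpha l_j^{q-p}\le C_1$. Enlarge $C_1$ if necessary. By (a) and (4.1), the set $\{u>k\}$ fills at most half of every $B_{r_j}(y)$, $y\in B_1$, as soon as
$$[a]r_j^\alpha k^{q-p}>C_1\qquad\text{or}\qquad r_j^nk^{p-1}>C_1 .$$
For large $k$ there is a largest $j$ satisfying one of these conditions. Both fail for $j+1$. So Lemma 4 applies with $Y=B_1$, $Y'=B_2$, $E=c$ and radius $r_j$, and $\Theta\le Ck^{-p(p-1)/n}$. Take $\tau=k^{\varepsilon_1}$ and sum dyadically. ∎

## 5. Almost constant coefficients

**Proposition 8.** *There is $C_*=C_*(n,p,q,\alpha,\nu,L)\ge1$ such that, for all $K,\eta>0$, some $\delta\in(0,1)$ has the following property. Suppose that $\overline{B_4}\subset\Omega$, that (4.2) holds for $y\in B_1$ and $\rho\le1$, and that*
$$\sigma+\min_{\overline{B_4}}a=1,\qquad(h_u)_{B_4}\le1,\qquad[a]+|\mu|(B_4)\le\delta .$$
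*Then $\int_{B_{1/2}\cap\{h_u>C_*\}}h_u\le\eta$.*

*Proof.* Here $o(1)$ denotes quantities that tend to $0$ with $\delta$, uniformly for fixed $K$. Subtract from $u$ a median on $B_2$. Averaging (3.1) over $\rho\in(2,4)$ shows that $\pm u\prec(0,c)$ on $B_2$.

*Uniform integrability.* By Proposition 7(b) and (2.1), for $F\subset B_1$, large $k$ and $\tau\ge1$,
$$\int_Fh_u\le C(K)k^{-\varepsilon_1}+\frac{ck}\tau+c\tau^{q-1}|F|.\tag{5.1}$$
So $|F|=o(1)$ implies $\int_Fh_u=o(1)$.

*Almost boundedness.* By the weak type maximal inequality, all $y\in B_1$ outside a set of measure $c\delta$ satisfy $d(y,\rho)\le1$ for $\rho\le1$. At these points Proposition 7(a) applies with a constant $c$ in place of $K$. It gives $\pm u\prec(k_0,c)$ on every $B_{2^{-j}}(y)$, with $k_0\le c$. By Lebesgue's density theorem,
$$|B_1\cap\{|u|>k_0\}|\le c\delta .$$

*Freezing.* Let $x_-$ be a minimum point of $a$ in $\overline{B_4}$. Let $A_0,h_0,H_0$ be $A,h,H$ frozen at $x_-$, and put $g=T_{k_0}u$. Then $\int_{B_1}H_0(|Dg|)\le c$.

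The quantity $|A(x,Du)-A_0(Dg)|$ is at most $c\delta\tau^{q-1}$ on $\{|u|\le k_0,\ |Du|\le\tau\}$. On the rest of $B_1$, which has measure at most $c\delta+c\tau^{1-p}$, it is at most $ch_u$. By (5.1), its integral over $B_1$ is $o(1)$. Since $u$ is a distributional solution in $B_4$,
$$\Big|\int_{B_1}A_0(Dg)\cdot D\psi\Big|\le o(1)\|D\psi\|_\infty\tag{5.2}$$
for all Lipschitz $\psi$ vanishing outside $B_1$.

*Comparison.* Let $v\in g+W_0^{1,H_0}(B_1)$ solve $\operatorname{div}A_0(Dv)=0$. Then $\int_{B_1}H_0(|Dv|)\le c$. By (L), $|Dv|\le c_2$ on $B_{1/2}$, where $1\le c_2\le c$.

Apply (T) to $\varphi=g-v$. The maximal theorem in $L^p$ and $L^q$ gives $\sum_iH_0(2^i)|Z_{2^i}|\le c$. So for each integer $m\ge1$ there is $N\in[1,2^m]$ with $H_0(N)|Z_N|\le c/m$. By (2.1) with $\tau=m^{1/q}N$,
$$N\int_{B_1\cap Z_N}\big(h_0(|Dg|)+h_0(|Dv|)\big)\le cm^{-1/q}.$$
Use $\varphi_N$ in (5.2) and in the equation for $v$. We obtain
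$$\int_{B_1\setminus Z_N}\big(A_0(Dg)-A_0(Dv)\big)\cdot(Dg-Dv)\le2^mo(1)+cm^{-1/q}.$$
The integrand is nonnegative, and it is at least $1/c$ on $B_{1/2}\cap\{|Dg|>2c_2\}$. Also $|Z_N|\le c/m$, and $m$ is arbitrary. Hence
$$|B_{1/2}\cap\{|Du|>2c_2\}|=o(1).$$
Since $h(x,2c_2)\le9(2c_2)^{q-1}=:C_*$, estimate (5.1) finishes the proof. ∎

## 6. The coefficient is almost constant where the measure is small

We return to the original equation, so $\sigma=1$, and assume the hypotheses of Theorem 1. Put
$$\kappa=\frac\alpha{q-p},\qquad R_1=\min\{1,\tfrac14\operatorname{dist}(U,\partial V)\}.$$
Constants $C$ may now depend on $\gamma,\Lambda,R_1$. Since (G) holds and (E) does not, we are in one of two situations:

- **(I)** $\kappa\ge\theta:=\frac{n-1}{p-1}$;
- **(II)** $\kappa\ge\theta:=\frac n{\gamma(p-1)}$, $\ \kappa\ge1$, and $(\kappa,\theta)\ne(1,1)$.

In both,
$$d(y,\rho)\le C\rho^{-\theta}\le C\rho^{-\kappa}\qquad(B_\rho(y)\subset V,\ \rho\le1).\tag{6.1}$$
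In (I) this uses only $|\mu|(\Omega)$. In (II) it follows from $|\mu|(B_\rho)\le(2\rho)^{n-1}\inf_{B_\rho}\mathbf M_1\mu$. Thus (4.2) holds on all these balls with a fixed $K$.

We say that $u$ has **width $(\omega,t)$** on $B$ if $\pm(u-m)\prec(\omega,t)$ on $B$ for some constant $m$. Taking $m$ to be a median, we see from (2.2) that
$$u\text{ has width }\big(0,\,C\rho^{-(n-1)/(p-1)}\big)\text{ on every }B_\rho\subset\Omega.\tag{6.2}$$
Proposition 7(b), (2.1) and (2.2) now give $h_u\in L^1_{\rm loc}(V)$. So $u$ is a distributional solution in $V$. Moreover,
$$u\text{ has width }(C\rho^{1-\kappa},C\rho^{-\kappa})\text{ on }B_\rho(x)\qquad(x\in U,\ \rho\le R_1).\tag{6.3}$$
In (I) this follows from (6.2). In (II), start from (6.2) and apply Proposition 7(a) with $r=2^j\rho\in(R_1/2,R_1]$. Here $\sum_{i<j}r_i^{1-\theta}\le C\rho^{1-\kappa}$, because $(\kappa,\theta)\ne(1,1)$.

**Proposition 9.** *For every $\eta>0$ there is $\delta>0$, depending on $\eta$ and on the same quantities as $C$, with the following property. If*
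$$x\in U,\qquad r\le\delta,\qquad0<\lambda\le(h_u)_{B_r(x)},\qquad\mathbf M_1\mu(x)\le\delta\lambda,$$
*then $a(x)\ge r^\alpha/\eta$ or $r^\alpha\lambda^{(q-p)/(p-1)}\le\eta$.*

*Proof.* Otherwise there is a sequence of counterexamples with $\delta\to0$ and with the same $\eta,\Lambda,R_1$. We omit its index. The notation $o(1)$ and the word "eventually" refer to this sequence, and $C$ may depend on $\eta$.

Apply the standard rescaling at $x$ with radius $r$ and $t=r^{-\kappa}$. Then $[a]\le\Lambda$ and $a(y)\le C(1+|y|^\alpha)$. Condition (4.2) persists. The bounds (6.3) and $d(0,\rho)\le C\rho^{-\kappa}$ hold at the origin for $\rho\le R_1/r$, and $R_1/r\to\infty$. Furthermore,
$$(h_u)_{B_1}\ge\eta^{(p-1)/(q-p)},\qquad\mathbf M_1\mu(0)\le\delta\,(h_u)_{B_1}.\tag{6.4}$$

Suppose $u$ has width $(\omega,\omega)$ on $B_4$, with $0<\omega\le C$. Proposition 7(b) gives $\int_{B_2\cap\{|u-m|\ge C\omega\}}h_u\le C\omega^{p-1}$. On the remaining levels use (3.3), and then (2.1) with $\tau=\omega$. The result is
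$$\int_{B_1}h_u\le C\big(\omega^{p-1}+|\mu|(B_2)\big).\tag{6.5}$$
By (6.3) and (6.5), $(h_u)_{B_1}\le C$. So (6.4) gives $d_*:=\sup_\rho d(0,\rho)=o(1)$. Therefore (6.5) contradicts (6.4) once we prove:

$(\ast)$ *For each $\omega>0$, eventually $u$ has width $(\omega,\omega)$ on $B_4$.*

We use Proposition 7(a) in the following form. If $\rho\le R_1/r$ and $d_*\le t\le C\rho^{-\kappa}$, then
$$u\prec(l,t)\text{ on }B_\rho\ \Longrightarrow\ u\prec(l+C\rho t,\,Ct)\text{ on }B_{2^{-j}\rho}\quad(j\ge1).\tag{6.6}$$
The four cases below are exhaustive.

**Case 1: $\kappa>\frac{n-1}{p-1}$.** By (6.2), the rescaled function has width $(0,Cr^{\kappa-(n-1)/(p-1)})$ on $B_4$. This gives $(\ast)$. In this case the whole proof uses only the original ball $B_{4r}(x)$, and $R_1$ plays no role.

**Case 2: $\kappa>1$.** Fix a large power of two $\rho$. By (6.3) and (6.6), eventually $u$ has width $(C\rho^{1-\kappa},C\rho^{-\kappa})$ on $B_4$. This gives $(\ast)$.

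**Case 3: $\kappa=1$.** We adapt De Giorgi's reduction of oscillation. Call $\omega>0$ *attainable* if, along the sequence, there are powers of two $\rho\le R_1/r$ and positive numbers $t\ge d_*$ such that $\rho\to\infty$, $\rho t\to0$, and eventually $u$ has width $(\omega,t)$ on $B_\rho$.

Let $\rho\to\infty$ slowly, and apply (6.3) on $B_{\rho^2}$ followed by (6.6). This shows that some $\omega_0\le C$ is attainable. By (6.6), it suffices to show that arbitrarily small numbers are attainable.

Let $\omega\le\omega_0$ be attainable. Put $w(y)=\pm(u(\rho y/4)-m)$, with the sign chosen so that $w\le0$ on half of $B_1$. This is a standard rescaling. Since $q-p=\alpha$, the data of $w$ satisfy $[a]+\sup_{B_4}a\le C$ and $\mathbf M_1\mu(0)=o(1)$. Also $\pm w\prec(\omega,o(1))$ on $B_4$.

Fix $s\in(0,\omega]$. By Proposition 7(b) and (3.3), eventually
$$\int_{B_2\cap\{w\ge\omega+s\}}h_w=o(1),\qquad\int_{B_1\cap\{|w-\omega|<s\}}H_w\le Cs^p .$$
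Put $s_j=2^{-j}\omega$ and $E_j=B_1\cap\{w>\omega-s_j\}$. The $L^1$ Poincaré inequality gives
$$s_{j+1}|E_{j+1}|\le c\int_{E_j\setminus E_{j+1}}|Dw|\le Cs_j|E_j\setminus E_{j+1}|^{1/p'}.$$
Divide by $s_j$, raise to the power $p'$ and sum over $j<J$. This yields $|E_J|\le CJ^{-1/p'}$. By (2.1), for $\tau\ge1$,
$$\int_{E_J}h_w\le o(1)+Cs_J^{p-1}\big(\tau^{-1}+\tau^{q-1}J^{-1/p'}\big).$$
Choose $\tau=J^{1/(p'q)}$ and average (3.1) over radii in $(\frac12,1)$. Eventually,
$$w\prec\big(\omega-s_J,\ CJ^{-1/(pq)}s_J\big)\ \text{ on }B_{1/2}.$$

Now fix $J$ large, independently of $\omega$. Proposition 7(a) gives, on all $B_{2^{-j}}$ with $j\ge2$,
$$w\prec(\omega-s_J/2,\,C),\qquad-w\prec(\omega+o(1),\,C).$$
So $u$ has width $(\omega-s_J/8,\ C/\rho)$ on $B_{\rho'}$, where $\rho'$ is a power of two comparable to $\sqrt\rho$. Thus $(1-2^{-J-3})\omega$ is attainable. Iterating proves $(\ast)$.

**Case 4: $\kappa=\frac{n-1}{p-1}<1$.** Here $p>n$. The approximations are bounded in $W_0^{1,H}$, so the original $u$ lies in this space and is continuous. By density, the equation can be tested with $W_0^{1,H}$ functions. The present rescaling leaves the total mass and $\Phi$ unchanged, so (2.2) holds with a uniform constant.

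Normalize $u(0)=0$ and fix a large integer $J$. By (2.2) there is $\rho=8^j$, with $J\le j<2J$, such that
$$\int_{(B_{4\rho}\setminus B_{\rho/2})\cap\{|u|<1\}}H_u\le C/J .$$
Put $s=\rho^{\kappa-1}$, $w(y)=s\,u(\rho y)$ and $\xi=J^{-1/(p-1)}$. Then $s\le\xi$ for large $J$. The data of $w$ satisfy $a\le C$ on $B_4$ and $|\mu|(B_4)=o(1)$. By (2.2) and Morrey's inequality, $|w|\le C$ on $B_4$. Also
$$\frac1s\int_{(B_4\setminus B_{1/2})\cap\{|w|<s\}}H_w\le C\xi^{p-1}.$$

We now derive a logarithmic estimate of Moser type. Let $\zeta\in C_c^\infty(B_4\setminus\overline{B_{1/2}})$ be a cutoff equal to $1$ on $G=\overline{B_2}\setminus B_1$. Test with $\zeta^q\psi(w)$, where
$$\psi(w)=\min\Big\{\frac{w_+}s,1\Big\}\Big(\frac\xi{\xi+w_+}\Big)^{p-1},\qquad\psi'\le\frac1s\mathbf 1_{(0,s)}-\frac{(p-1)\psi}{\xi+w_+}.$$
Eventually,
$$\int\zeta^q\frac{\psi(w)H_w}{\xi+w_+}\le C\xi^{p-1}+c\int\zeta^{q-1}\psi(w)h_w .$$
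Absorb the last term as in the proof of (3.3), using $\psi(w)h(x,\xi+w_+)\le C\xi^{p-1}$. We get
$$\int_G\big|D\log(\xi+\max\{w,s\})\big|^p\le C.$$
By Morrey's inequality, this logarithm has oscillation at most $C$ on $G$.

Eventually $\min_{S_1}w\le s$. Otherwise, testing with $(s-w)_+\mathbf 1_{B_1}$ and using Morrey's inequality would give $s=s-w(0)=o(1)$, which is impossible for fixed $J$.

Hence $w\le C\xi$ on $G$. Testing with $(w-2C\xi)_+\mathbf 1_{B_1}$ extends a bound of this form to $B_1$. The same holds for $-w$, so $|w|\le C\xi$ on $B_2$.

Now (3.3) and (2.1) give $\int_{B_1}h_w\le C\xi^{p-1}$. Then (3.1) gives $\Phi(B_{1/2},l)\le C\xi^{p-1}$ for $w$ and all $l$. Scaling back, $u$ has width $(0,C\xi)$ on $B_4$. Since $J$ is arbitrary, $(\ast)$ follows. ∎

## 7. Proof of Theorem 1

Put $g=\mathbf M_1\mu$ and fix $\eta>0$.

**Claim.** There are $\delta,R_0>0$ with the following property. Let $B_{40r}(x)\Subset U$ and $r\le R_0$. Suppose $(h_u)_{B_{40r}(x)}\le\lambda=(h_u)_{B_r(x)}$ with $\lambda>0$, and $g(y)\le\delta\lambda$ for some $y\in B_r(x)$. Then
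$$\int_{B_{5r}(x)\cap\{h_u>C_*\lambda\}}h_u\le\eta\lambda|B_r|.\tag{7.1}$$

To prove this, let $a_-$ be the minimum of $a$ on $\overline{B_{40r}(x)}$, and define $t$ by $t^{p-1}+a_-t^{q-1}=\lambda$. Apply (2.3) with radius $10r$ and these $t,\lambda$. Then $\sigma+\min_{\overline{B_4}}\tilde a=1$ and $|\tilde\mu|(B_4)\le c\delta$. Condition (4.2) persists, since its left side is multiplied by $\sigma^{(q-1)/(p-1)}\le1$. Finally,
$$[\tilde a]=[a](10r)^\alpha\frac{t^{q-1}}\lambda\le10\Lambda\min\Big\{\frac{r^\alpha}{a_-},\ r^\alpha\lambda^{\frac{q-p}{p-1}}\Big\}.$$
Apply Proposition 9 with $y$, $2r$ and $2^{-n}\lambda$, and note that $a_-\ge a(y)-41\Lambda r^\alpha$. It shows that $[\tilde a]$ is as small as we wish when $\delta$ and $R_0$ are small. Proposition 8 now gives (7.1).

Let $B_{2R}\subset U$ with $R\le R_0$, let $R\le r_1<r_2\le2R$, and take
$$\lambda>\lambda_0:=\Big(\frac{80R}{r_2-r_1}\Big)^n(h_u)_{B_{2R}}.$$
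For a.e. $x\in B_{r_1}\cap\{h_u>\lambda\}$ there is a largest $r\le r_2-r_1$ with $(h_u)_{B_r(x)}=\lambda$. It satisfies $40r<r_2-r_1$ and $(h_u)_{B_{40r}(x)}\le\lambda$. Choose disjoint balls of this kind whose fivefold dilates cover $B_{r_1}\cap\{h_u>\lambda\}$ up to a null set.

Each chosen ball $B$ satisfies $\lambda|B|\le2\int_{B\cap\{h_u>\lambda/2\}}h_u$. Moreover, either (7.1) holds for $B$, or $B\subset\{g>\delta\lambda\}$. Summing, we get
$$\int_{B_{r_1}\cap\{h_u>C_*\lambda\}}h_u\le2\eta\int_{B_{r_2}\cap\{h_u>\lambda/2\}}h_u+40^n\lambda\,|B_{2R}\cap\{g>\delta\lambda\}|.$$
Let $Z(s)=\int_{B_s}h_u\min\{h_u,T\}^{\gamma-1}$, which is bounded on $[R,2R]$. Multiply the last inequality by $\lambda^{\gamma-2}$ and integrate over $\lambda_0<\lambda<T/C_*$. This gives
$$Z(r_1)\le2\eta(2C_*)^{\gamma-1}Z(r_2)+(C_*\lambda_0)^{\gamma-1}\int_{B_{2R}}h_u+C\int_{B_{2R}}g^\gamma .$$
Choose $\eta$ so that $2\eta(2C_*)^{\gamma-1}=2^{-n\gamma}$, and iterate along the radii $2R-2^{-j}R$. We obtain
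$$Z(R)\le c^\gamma|B_R|\,(h_u)_{B_{2R}}^\gamma+C\int_{B_{2R}}g^\gamma .$$
Letting $T\to\infty$ proves (1.4). Since $U$ is arbitrary, $h_u\in L^\gamma_{\rm loc}(V)$.

The last two assertions of the theorem follow from the remarks after (6.1) and in Case 1. ∎

## 8. Proof of Theorem 2

If $p>2-1/n$, approximating solutions are bounded in $W^{1,s}$ for some $s>1$ [BBG]. So they converge in $W^{1,1}$, and the examples below are SOLA.

### 8.1. Thin sheets

Let $\bar\gamma=\max\{\gamma,n'\}$ and assume
$$q-p>\alpha\bar\gamma(p-1)/n.\tag{8.1}$$
Choose $0\le\phi\in C_c^\infty(0,3)$ with $\phi=1$ on $[1,2]$, and a nonzero radial $0\le\chi\in C_c^\infty(B_2\setminus\overline{B_1})$. For small $\ell>0$ put
$$u_0(x)=\int_{|x|}^\infty\phi^{1/(p-1)},\qquad a_0(x)=\ell^{-1}\chi(x)\,(1-|x_1|/\ell)_+ .$$
The flux of $u_0$ is $-(\phi(|x|)+a_0)\,x/|x|$. Its divergence involves only the radial derivative of $a_0$. So the datum satisfies $|\mu_0|\le C(1+\ell^{-1}\mathbf 1_{\{|x_1|<\ell\}})\mathbf 1_{B_3}$. Therefore
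$$\mathbf M_1\mu_0\le C(1+|x|)^{1-n},\quad\|\mu_0\|_1+\|h_{u_0}\|_1\le C,\quad\|h_{u_0}\|_\gamma\ge\ell^{-1/\gamma'}/C,\quad[a_0]\le C\ell^{-2}.$$

Set $u=rt\,u_0(\cdot/r)$ and $a=t^{p-q}a_0(\cdot/r)$, where
$$\ell=r^\beta,\qquad t^{p-1}=r^{-n/\bar\gamma}\ell^{1/(2\gamma')}.$$
By (8.1), we can fix $\beta>0$ so small that $[a]\le Ct^{p-q}r^{-\alpha}\ell^{-2}\to0$ as $r\to0$. Also
$$\|\mu\|_1+\|h_u\|_1+\|\mathbf M_1\mu\|_{L^{\bar\gamma}(B_2)}\le C\ell^{1/(2\gamma')}\log(1/r)\to0 .$$
For $R=3r$, the right side of (1.4) is $O(t^{p-1})$, while the left side is at least $t^{p-1}\ell^{-1/\gamma'}/C$. So (1.4) fails.

If $\gamma\ge n'$, we also have $\|h_u\|_\gamma\to\infty$. In $\Omega=B_1$, sum translates of such examples with disjoint supports in $B_{1/2}$, chosen so that the small quantities above are summable. The partial sums serve as approximations. The sum has $\mathbf M_1\mu\in L^\gamma(\Omega)$ and $h_u\in L^1(\Omega)$, but $h_u\notin L^\gamma(B_{1/2})$.

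### 8.2. The Lavrentiev range

Suppose that both (G) and (8.1) fail. Then
$$q-p>\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\},\qquad\gamma>\max\Big\{n',\frac n{p-1}\Big\}\ge p'.$$
By [BDS, Theorem 34 and its construction], on $\Omega=(-1,1)^n$ there are $0\le a\in C^{0,\alpha}$ and a compactly supported $w\in W^{1,p}$ with $H_w\in L^1$ and $w\notin W_0^{1,H}$.

Let $X$ be the closure of the compactly supported finite energy functions in the norm $\|D\varphi\|_p+\|a^{1/q}D\varphi\|_q$. This space is reflexive, so $C_c^\infty$ is dense in $X^*$ by the Hahn–Banach theorem. Choose $f_j\in C_c^\infty$ converging to $-\operatorname{div}A(x,Dw)$ in $X^*$. The corresponding solutions $u_j$ are bounded in $W_0^{1,H}$.

Suppose that $h_{u_j}\in L^{p'}_{\rm loc}$ for every $j$. Then the equation for $u_j$ can be tested with compactly supported $W^{1,p}$ functions, and hence with all of $X$. This gives
$$\int\big(A(x,Du_j)-A(x,Dw)\big)\cdot(Du_j-Dw)\to0 .$$
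So $Du_j\to Dw$ in measure, and $u_j\rightharpoonup w$ in $X$. Thus $w\in W_0^{1,H}$, a contradiction.

Hence (1.2) fails for a smooth datum. Together with §8.1, this proves part 2, and part 1 when (G) fails.

### 8.3. Thin wires

Suppose (W) fails. Then $p<n-1$ and
$$e:=\frac{(n-1-p)(q-1)}{p-1}-(n-1+\alpha)\ge0 .$$
Write $x=(x',x_n)$. Fix $0<s\le\frac14$ and a smooth bounded domain $G\supset\{0\}\times[s,3]$. For small $\ell$ put
$$T=B'_\ell\times(s,3),\qquad M=\ell^{-\frac{n-1-p}{p-1}},\qquad a=NM^{1-q}\ell^{1-n}\big(1-\operatorname{dist}(x,T)/\ell\big)_+ ,$$
where $N$ is chosen below. Then $[a]\le N\ell^e$.

Let $f$ be the uniform probability density on $B'_\ell\times(s,2s)$, and let $0\le v\in W_0^{1,H}(G)$ be the solution with datum $f$. Constants may depend on $G$ and $s$, but not on $\ell$. Hardy's inequality in $\mathbb R^{n-1}$ gives
$$(|\varphi|^p)_{B'_\ell}\le CM^{p-1}\int_{\mathbb R^{n-1}}|D'\varphi|^p\,dx'.\tag{8.2}$$

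*The solution is large along the whole wire.* Let $E=\int H_v=\int fv$. By (8.2), $E\le C(M^{p-1}E)^{1/p}$, so $E\le CM$.

Next test with $\min\{1,(2-\operatorname{dist}(x,T)/\ell)_+\}$, whose gradient vanishes where $a>0$. This gives $1\le C(E/M)^{1/p'}$. Thus $M/C\le E\le CM$, with $C$ independent of $N$.

It follows that $(|Dv|^q)_T\le CM^q/N$. So the mean $\bar v(x_n)$ of $v$ over the cross-section of $T$ oscillates by at most $CMN^{-1/q}$. Its average over $(s,2s)$ is $E$. Fixing $N$ large, we get $\bar v\ge M/C$ on $(s,3)$.

*Upper bounds.* Hölder's inequality gives $\int a|Dv|^{q-1}\le E^{1/q'}(\int a)^{1/q}\le C$. The standard consequences of (2.2) [BBG] give $\int(v^{p-1}+|Dv|^{p-1})\le C$. Hence $\|h_v\|_1\le C$.

In a fixed collar of $\partial G$, the function $v$ is $p$-harmonic with zero boundary values. By local boundedness and the boundary $C^1$ estimate [L1], $v$ is $C^1$ up to $\partial G$, and $|Dv|\le C$ in a smaller collar.

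*The flux concentrates far from the source.* Let $w=\min\{v,bM\}$, and fix a nonzero $0\le\zeta\in C_c^\infty(1,3)$, regarded as a function of $x_n$. By (8.2), $(v-w)_T\le Cb^{1-p}M$. So $(\zeta w)_T\ge M/C$ for a large fixed $b$. Use (8.2) again, and then test the equation with $\zeta w$:
$$M/C\le\int\zeta|Dw|^p\le C\int_{\{1<x_n<3\}}h_v\,w .$$
The functions $w/M$ are bounded, and $\|w/M\|_p^p\le CM^{1-p}\to0$. So they tend to $0$ in every $L^{\gamma'}$, and
$$\|h_v\|_{L^\gamma(G\cap\{1<x_n<3\})}\to\infty\quad\text{as }\ell\to0,\qquad\text{for every }\gamma>1.\tag{8.3}$$
By the collar bound, this blow-up takes place in a compact subset of $G\cap\{x_n>\frac34\}$. On that open set $\mathbf M_1f\le C$. Since $[a]$, $\|f\|_1$ and $\|h_v\|_1$ stay bounded, (1.4) fails. This completes part 1.

*Gluing.* Now let $e>0$. Extended by zero, $v$ solves the equation with datum $f-|Dv|^{p-1}\mathcal H^{n-1}|_{\partial G}$. The function $\mathbf M_1$ of the surface part is bounded uniformly in $\ell$. Multiplying $v$ by $m^{1/(p-1)}$ and $a$ by $m^{-(q-p)/(p-1)}$ multiplies the flux and the datum by $m$.

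Let $\Omega=B'_1\times(0,5)$. Choose smooth domains $G_k\Subset B'_{1/2}\times(0,4)$ with disjoint closures, containing segments $\{x'_k\}\times[s_k,3]$ with $s_k\to0$. Perform the construction in each $G_k$, choosing the parameters in this order:

1. Take $m_k$ so small that the total mass, the $L^1$ norm of the flux, and the supremum of $\mathbf M_1$ of the surface part are at most $2^{-k}$.
2. Take $\ell_k$ so small that $[a_k]\le2^{-k}$, and that the flux has $L^{1+1/k}$ norm at least $k$ on $G_k\cap\{1<x_n<3\}$. This is possible by (8.3) and because $e>0$.

Let $u,a,\mu$ be the sums. The function $\sum m_kf_k$ is integrable and locally bounded in $\Omega$, so $\mathbf M_1\mu\in L^\infty_{\rm loc}(\Omega)$. The function $u$ is a distributional solution with $h_u\in L^1(\Omega)$, and $h_u\notin L^\gamma(B'_{1/2}\times(1,3))$ for every $\gamma>1$.

Finally, each partial sum is a weak solution with compactly supported datum in $W^{-1,p'}$. Mollifications of this datum converge in $W^{-1,p'}$, so by monotonicity the corresponding solutions converge in $W^{1,1}$. A diagonal sequence shows that $u$ is a limit solution. This proves part 3. ∎
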